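\documentclass[12pt]{article}

\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}
\newtheorem{claim}{Claim}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\FS}{\mathrm{FS}}

\title{The diameter of friends-and-strangers graphs \\ under minimum degree conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For graphs $X$ and $Y$ on $n$ vertices, the friends-and-strangers graph $\FS(X,Y)$ has as its vertices the bijections from $V(X)$ to $V(Y)$, and a move exchanges two adjacent vertices of $Y$ that are placed on adjacent vertices of $X$. Let $X$ and $Y$ be connected, with minimum degrees $\delta(X) \leq \delta(Y)$. We prove that if $2\delta(X) + 3\delta(Y) \geq 3n + 800$, then $\FS(X,Y)$ has diameter $O(n^2/\delta(X))$. When $\delta(X) > n/2$, this improves the previous bound $O(n^5)$ to the optimal $O(n)$. We also prove that the diameter is linear throughout the interior of the set of relative minimum degrees that force connectivity. This confirms a conjecture of Mawhinney away from the boundary of that set.
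\end{abstract}

\section{Introduction}

Let $X$ and $Y$ be graphs on $n$ vertices. We call the vertices of $X$ \emph{positions} and those of $Y$ \emph{tokens}, and two tokens are \emph{friends} if they are adjacent in $Y$. A \emph{configuration} is a bijection $\sigma: V(X) \to V(Y)$. For distinct positions $p$ and $q$, let $\sigma^{pq}$ be the configuration obtained from $\sigma$ by exchanging the tokens on $p$ and $q$. This exchange is a \emph{move} if $pq \in E(X)$ and the two tokens are friends. The \emph{friends-and-strangers graph} $\FS(X,Y)$, introduced by Defant and Kravitz \cite{dk}, is the graph on the configurations whose edges are the moves.

Jeong \cite{jeong} showed that a component of $\FS(X,Y)$ can have exponential diameter. Mawhinney \cite[Conjecture 9.2]{mawhinney} conjectured that the diameter is small as soon as the minimum degrees alone guarantee connectivity.

\begin{conjecture}\label{conj}
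If the pair $(\delta(X)/n, \delta(Y)/n)$ is sufficient to imply that $\FS(X,Y)$ is connected, then $\FS(X,Y)$ has diameter
\[
O\bigg(\frac{n^2}{\min\{\delta(X), \delta(Y)\}}\bigg).
\]
\end{conjecture}

Minimum degree conditions for connectivity were first studied by Alon, Defant and Kravitz \cite{adk}. Bangachev \cite{bangachev} proved that, for $n \geq 6$, the graph $\FS(X,Y)$ is connected whenever
\begin{equation}\label{eq:bangachev}
n/2 < \delta(X) \leq \delta(Y) \quad \text{and} \quad 2\delta(X) + 3\delta(Y) \geq 3n,
\end{equation}
and that it can be disconnected when both minimum degrees are $3n/5 - O(1)$. In the range (\ref{eq:bangachev}), Conjecture \ref{conj} predicts a linear diameter, while the best known bound is $O(n^5)$, due to Akella and Li \cite{al}; see \cite{mawhinney}. The conjectured bound is proved in \cite[Theorem 1.9]{mawhinney} for a different range of degrees.

Our main result is the following.

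\begin{theorem}\label{main}
Let $X$ and $Y$ be connected graphs on $n$ vertices such that $\delta(X) \leq \delta(Y)$ and $2\delta(X) + 3\delta(Y) \geq 3n + 800$. Then $\FS(X,Y)$ has diameter $O(n^2/\delta(X))$, where the implied constant is absolute.
\end{theorem}

Since $\FS(X,Y)$ and $\FS(Y,X)$ are isomorphic, the assumption $\delta(X) \leq \delta(Y)$ loses no generality. Theorem \ref{main} gives Conjecture \ref{conj} in the whole range (\ref{eq:bangachev}), up to an additive constant in the degrees. In particular, the diameter is $O(n)$ when both minimum degrees are at least $3n/5 + 160$. Here the degree condition is best possible up to the additive constant, and the order of the diameter is best possible because an $n$-cycle is not a product of fewer than $n - 1$ transpositions. The bound also has the right order when $\delta(X) = o(n)$: if $X$ is a chain of cliques of order $\delta(X) + 1$, then reversing the chain requires the tokens to travel a total distance of $\Omega(n^2/\delta(X))$.

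Conjecture \ref{conj} also concerns any other pair of degrees that may force connectivity. Call $(x, y) \in (0,1)^2$ \emph{forcing} if there are infinitely many $N$ such that $\FS(X,Y)$ is connected for all connected graphs $X$ and $Y$ on $N$ vertices with $\delta(X) \geq xN$ and $\delta(Y) \geq yN$. Our second result needs no knowledge of which pairs are forcing.

\begin{theorem}\label{interior}
Let $(x, y)$ be forcing and let $\epsilon > 0$. There is a constant $C$ such that $\FS(X,Y)$ has diameter at most $Cn$ for all connected graphs $X$ and $Y$ on $n \geq C$ vertices with $\delta(X) \geq (x + \epsilon)n$ and $\delta(Y) \geq (y + \epsilon)n$.
\end{theorem}

Thus Conjecture \ref{conj} holds for every fixed pair in the interior of the set of forcing pairs. We do not prove it in full. We cannot replace $800$ by $0$ in Theorem \ref{main}, and Theorem \ref{interior} neither covers the boundary pairs nor gives a constant independent of $\epsilon$.

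\section{The proofs}

The plan for Theorem \ref{main} is to exchange the tokens on any edge of $X$ by a bounded number of moves. Applying Wilson's theorem \cite{wilson} to the closed neighborhood of a position is an idea from \cite{adk}, and the case where the tokens on such a neighborhood split into two parts is central in \cite{bangachev}. We show that one neighborhood that does not split controls all positions near it, and that such a neighborhood can always be found or created.

Until the end of the proof of Theorem \ref{main}, let $X$ and $Y$ satisfy its hypotheses. Put $k = \delta(X)$, $m = n - 1 - \delta(Y)$ and $s = k - m$. Then
\[
2k \geq 3m + 800, \qquad s \geq m/2 + 400, \qquad n \geq k + m + 1.
\]
Every token has at most $m$ non-friends other than itself, and so it has at least $|T| - m - 1$ friends in any set $T$ of tokens. Distances between positions are measured in $X$, and $N[q]$ is the closed neighborhood of $q$ in $X$. A quantity is \emph{bounded} if it is at most some absolute constant.

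\begin{definition}
A position $z$ is \emph{rich} in a configuration $\sigma$ if the subgraph of $Y$ induced by $\sigma(N[z])$ is $21$-connected.
\end{definition}

We use Wilson's theorem in the following form.

\begin{lemma}[Wilson \cite{wilson}]\label{wilson}
Let $H$ be a $2$-connected graph on at least eight vertices that is not a cycle, and let $S$ be a star on $|V(H)|$ vertices. Then $\FS(S,H)$ is connected if $H$ is not bipartite, and it has exactly two components if $H$ is bipartite.
\end{lemma}

If $H$ is bipartite, then every move changes both the sign of the bijection and the side of $H$ that contains the token on the center of $S$. So $\tau$ and $\tau^{ab}$ lie in different components whenever $a$ and $b$ are distinct leaves. Hence, whether or not $H$ is bipartite, every configuration lies in the component of $\tau$ or in that of $\tau^{ab}$.

The next lemma lets us apply Lemma \ref{wilson} to graphs of bounded order only.

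\begin{lemma}\label{small}
Let $H$ be a $6$-connected induced subgraph of $Y$ with more than $k$ vertices. Then $H$ has diameter at most $5$. Moreover, every set $R \subseteq V(H)$ is contained in a $2$-connected induced subgraph of $H$ that is not a cycle and has at least $8$ and at most $11(|R| + 7)$ vertices.
\end{lemma}

\begin{proof}
Let $F$ be a set of at most five vertices of $H$. The graph $H - F$ is connected and has some number $D \geq k - 4$ of vertices. Each of its closed neighborhoods has size at least $D - m > D/3$, so no three of them are pairwise disjoint. Hence $H - F$ has diameter at most $5$.

Fix an edge $xy$ of $H$, and add seven neighbors of $x$ to $R$. For each $w \in R \setminus \{x, y\}$, take a path of length at most $5$ from $w$ to $x$ in $H - y$, and then a path of length at most $5$ from $w$ to $y$ that meets the first one only in $w$. With $xy$, these paths form a cycle on at most $11$ vertices. All these cycles share an edge, so their union is $2$-connected. Its vertex set induces the required subgraph.
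\end{proof}

We can now show what a rich position is good for.

\begin{lemma}\label{rich}
Let $z$ be rich in $\sigma$, and let $p$ and $p'$ be distinct positions at distance at most $4$ from $z$. Then $\sigma$ can be transformed into $\sigma^{pp'}$ by a bounded number of moves.
\end{lemma}

\begin{proof}
At least $2m + 3$ positions are at distance at most $4$ from $z$. Indeed, if some position is at distance $3$ from $z$, then there are at least $2k + 2$ such positions, and otherwise there are $n \geq k + m + 1$. We can therefore greedily choose three of them whose tokens form a triangle $\Delta$ in $Y$.

Join $z$ by shortest paths to these three positions, to $p$ and to $p'$. Let $q_1, \dots, q_\ell$ be the vertices of these paths outside $N[z]$, listed by nondecreasing distance from $z$, so that $\ell \leq 15$. Put $K_i = N[z] \cup \{q_1, \dots, q_i\}$ for $0 \leq i \leq \ell$, and note that $q_i$ has a neighbor in $K_{i-1}$.

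Let $\mathcal{T}$ be the set of configurations that agree with $\sigma$ outside $K_\ell$. For $\tau \in \mathcal{T}$, let $H_\tau$ be the subgraph of $Y$ induced by $\tau(K_0)$. At most $15$ tokens of $\sigma(K_0)$ are missing from $\tau(K_0)$. The others induce a $6$-connected graph, in which every token has at least $s - 15 \geq 6$ friends. Thus $H_\tau$ is $6$-connected.

\begin{claim}\label{grow}
There is a function $f$, independent of $X$ and $Y$, with the following property. Let $\tau, \rho \in \mathcal{T}$ differ in at most $j$ positions, all of them in $K_i$, and let $a$ and $b$ be distinct neighbors of $z$. Then $\tau$ can be transformed into $\rho$ or into $\rho^{ab}$ by at most $f(i,j)$ moves inside $K_i$. If $i = 0$ and $H_\tau$ contains a triangle, then $\rho$ itself can be reached in this way.
\end{claim}

We first deduce the lemma from the claim. Let $\rho \in \mathcal{T}$ differ from $\sigma$ in at most six positions and place all three tokens of $\Delta$ on $K_0$. Fix distinct neighbors $a$ and $b$ of $z$. By Claim \ref{grow} with $i = \ell$, each of $\sigma$ and $\sigma^{pp'}$ is at bounded distance from $\rho$ or from $\rho^{ab}$ in $\FS(X,Y)$. By the last sentence of the claim, $\rho^{ab}$ is at bounded distance from $\rho$. This gives the lemma.

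\begin{proof}[Proof of Claim \ref{grow}]
We use induction on $i$, for all $j$ at once. Suppose that $i = 0$. Let $R$ consist of the tokens that $\tau$ places on $z$, on $a$, on $b$ and on the positions where $\tau$ and $\rho$ differ, together with a triangle of $H_\tau$ if there is one. Let $H$ be the subgraph of $H_\tau$ that Lemma \ref{small} provides for $R$. The positions in $\tau^{-1}(V(H))$ span a star $S \subseteq X$ with center $z$. Both $\tau$ and $\rho$ map $V(S)$ onto $V(H)$, and they agree elsewhere. As $\FS(S,H)$ has at most $(11(j + 13))!$ vertices, the claim follows from Lemma \ref{wilson} and the remark after it.

Now suppose that $i \geq 1$. Every token has a friend in $H_\tau$, and $H_\tau$ has diameter at most $5$. So there is a path $t_0, \dots, t_d$ in $Y$ with $d \leq 7$, with all its vertices in $\tau(K_i)$, such that $t_0 = \tau(q_i)$ and $t_d = \rho(q_i)$. Let $r \in K_{i-1}$ be a neighbor of $q_i$, and let $a'$ and $b'$ be distinct neighbors of $z$ other than $r$.

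For $e = 1, \dots, d$ in turn, we bring $t_e$ to $q_i$. When $t_{e-1}$ is on $q_i$, the token $t_e$ is somewhere on $K_{i-1}$. By the induction hypothesis, applied with $a'$ and $b'$, we can bring it to $r$ by at most $f(i-1, 2)$ moves inside $K_{i-1}$. One move on the edge $rq_i$ then puts it on $q_i$.

The resulting configuration differs from $\rho$ in at most $j + 14(f(i-1,2) + 1)$ positions, all of them in $K_{i-1}$. A last use of the induction hypothesis, now with $a$ and $b$, proves the claim.
\end{proof}

The proof of the lemma is complete.
\end{proof}

The following lemma is the main step. Its proof either finds a rich position or makes one.

\begin{lemma}\label{edge}
For every configuration $\sigma$ and every edge $pp'$ of $X$, $\sigma$ can be transformed into $\sigma^{pp'}$ by a bounded number of moves.
\end{lemma}

\begin{proof}
Let $Q$ be the set of positions at distance at most $3$ from $p$. By Lemma \ref{rich}, we may assume that no position of $Q$ is rich in $\sigma$. Then, for each $q \in Q$, we can delete at most $20$ tokens from $\sigma(N[q])$ to obtain a set $T_q$ that is the union of two disjoint nonempty \emph{parts} with no edge of $Y$ between them. We record four properties:
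\begin{itemize}
\item[(a)] $|T_q| \geq k - 20$,
\item[(b)] each part has at most $m$ and at least $s - 20 > m/2$ tokens,
\item[(c)] every token of $Y$ has at least $s - 21 \geq 379$ friends in $T_q$, and
\item[(d)] any two tokens in the same part have at least $758$ common friends in that part.
\end{itemize}
The upper bound in (b) holds because one part consists of non-friends of any token in the other. The lower bound in (b) and property (c) then follow from (a). For (d), note that the friends in $T_q$ of a token of $T_q$ all lie in its own part, and that $2(s - 21) - m \geq 758$.

Say that $q, q' \in Q$ are \emph{aligned} if $T_q \cap T_{q'} \neq \emptyset$.

\begin{claim}\label{aligned}
If $q$ and $q'$ are aligned, then $|T_q \cup T_{q'}| \leq 2m$. Moreover, being aligned is an equivalence relation on $Q$.
\end{claim}

\begin{proof}[Proof of Claim \ref{aligned}]
Name the parts $A, B$ of $T_q$ and $A', B'$ of $T_{q'}$ so that some token $t$ lies in $A \cap A'$. All tokens of $B \cup B'$ are non-friends of $t$, so $|B \cup B'| \leq m$. By (b), some token lies in $B \cap B'$, and the same argument gives $|A \cup A'| \leq m$.

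Suppose that $q'$ is aligned with both $q$ and $q''$. By the first assertion and (a), each of $T_{q'} \setminus T_q$ and $T_{q'} \setminus T_{q''}$ has at most $2m - k + 20$ elements. Since $2(2m - k + 20) < k - 20$, some token of $T_{q'}$ lies in $T_q \cap T_{q''}$.
\end{proof}

\begin{claim}\label{unaligned}
There is an edge $qq'$ of $X$ such that $q$ is at distance at most $2$ from $p$ and $T_q \cap T_{q'} = \emptyset$.
\end{claim}

\begin{proof}[Proof of Claim \ref{unaligned}]
Suppose not. By Claim \ref{aligned}, every position of $Q$ is aligned with $p$. Aligned positions are at distance at most $2$, so no position is at distance $3$ from $p$. As $X$ is connected, $Q = V(X)$.

Put $S = \sigma^{-1}(T_p)$ and $r = 2m + 20 - |S|$. By (a) and (b), we have $0 < r \leq 2m - k + 40 < s - 20$. By Claim \ref{aligned}, every position $q$ has at most $|T_q \setminus T_p| + 20 \leq r$ neighbors outside $S$, and hence at least $k - r > 0$ neighbors in $S$. There are $n - |S| > s - 20 + r$ positions outside $S$. Counting the edges between $S$ and its complement from both sides gives
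\[
(s - 20 + r)(k - r) < (2m + 20 - r)r,
\]
which simplifies to $(s - 20)k < mr$. This is impossible, since $r < s - 20$ and $m < k$.
\end{proof}

Fix an edge $qq'$ as in Claim \ref{unaligned}, and let $A$ and $B$ be the parts of $T_q$. A \emph{connector} is a token with at least $300$ friends in each of $A$ and $B$.

\begin{claim}\label{connectors}
Each part of $T_{q'}$ contains at least $160$ connectors.
\end{claim}

\begin{proof}[Proof of Claim \ref{connectors}]
Let $W$ be the set of tokens outside $T_q$ with fewer than $300$ friends in $A$. A token of $A$ has at most $m - |B|$ non-friends outside $T_q$, so
\[
|W|(|A| - 300) \leq |A|(m - |B|).
\]
By (a) and (b), we have $|A| > 300$ and $m - |B| \leq |A| - 300$. It follows that $|W| \leq m - |B| + 300$. The same holds with $A$ and $B$ interchanged. So at most $2m - k + 620$ tokens outside $T_q$ fail to be connectors. Each part of $T_{q'}$ lies outside $T_q$, and thus contains at least
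\[
(s - 20) - (2m - k + 620) = 2k - 3m - 640 \geq 160
\]
connectors.
\end{proof}

We now make $q$ rich by bringing connectors across the edge $q'q$. Start from either $\sigma$ or $\sigma^{pp'}$, and declare the positions $p$, $p'$, $q$ and $q'$ to be \emph{used}. Any other position becomes used when it takes part in a move. A token $t$ is \emph{fresh} if $\sigma^{-1}(t)$ is not used, in which case $t$ is still on that position. In particular, fresh tokens of $T_q$ are on neighbors of $q$, and fresh tokens of $T_{q'}$ are on neighbors of $q'$.

We perform $21$ rounds. In each round, we choose six distinct fresh tokens in the following order:
\begin{itemize}
\item a friend $x_1 \in T_q$ of the token on $q$, and a friend $y_1 \in T_{q'}$ of the token on $q'$,
\item a connector $y_3$ in the same part as $y_1$,
\item a friend $x_3$ of $y_3$ in the same part as $x_1$, and
\item a common friend $x_2 \in T_q$ of $x_1$ and $x_3$, and a common friend $y_2 \in T_{q'}$ of $y_1$ and $y_3$.
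\end{itemize}
At most $4 + 6 \cdot 21 = 130$ positions are ever used, so these choices are possible by (c), Claim \ref{connectors}, the definition of a connector and (d), respectively. We move $x_1, x_2, x_3$ onto $q$ one after the other, then $y_1, y_2, y_3$ onto $q'$ one after the other, and finally exchange $x_3$ and $y_3$. These seven moves leave the connector $y_3$ on $q$. The next round, if there is one, moves it to a previously unused neighbor of $q$, where it stays. So after $147$ moves there are at least $21$ connectors on $N[q]$.

Let $\rho$ and $\rho'$ be the configurations obtained in this way from $\sigma$ and $\sigma^{pp'}$, respectively. Let $U$ be the set of positions used in either run. Then $|U| \leq 260$, and every position of $U$ is at distance at most $3$ from $q$.

\begin{claim}\label{maderich}
If a configuration $\tau$ agrees with $\sigma$ outside $U$ and places at least $21$ connectors on $N[q]$, then $q$ is rich in $\tau$.
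\end{claim}

\begin{proof}[Proof of Claim \ref{maderich}]
Let $F$ be a set of at most $20$ tokens, and let $A^\circ$ and $B^\circ$ be obtained from $A$ and $B$ by deleting the at most $280$ tokens of $F \cup \sigma(U)$. Both sets are nonempty and contained in $\tau(N[q]) \setminus F$, and each induces a connected graph by (d). Some connector lies in $\tau(N[q]) \setminus F$, and it has a friend in each of $A^\circ$ and $B^\circ$. By (c), every token has a friend in $A^\circ \cup B^\circ$. Hence $\tau(N[q]) \setminus F$ induces a connected graph.
\end{proof}

It remains to join $\rho$ to $\rho'$. We first do so by exchanges between positions of $U$, which need not be moves. Exchange the tokens of $\rho(N[q]) \setminus \rho'(N[q])$ one at a time with those of $\rho'(N[q]) \setminus \rho(N[q])$, bringing connectors in as early as possible and taking connectors out as late as possible. The number of connectors on $N[q]$ is a concave function of the number of exchanges made. It is at least $21$ at the start and at the end, and therefore throughout. Then permute the tokens within $U \cap N[q]$ and within $U \setminus N[q]$ to reach $\rho'$, which does not change this number.

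This takes at most $2|U|$ exchanges. By Claim \ref{maderich}, the position $q$ is rich before each of them, so Lemma \ref{rich} replaces each by a bounded number of moves. We have obtained a walk of bounded length from $\sigma$ through $\rho$ and $\rho'$ to $\sigma^{pp'}$.
\end{proof}

Both theorems use the standard fact that a shortest path in a graph with $n$ vertices and minimum degree $\delta \geq 1$ has fewer than $3n/\delta$ vertices. It holds because the closed neighborhoods of every third vertex of the path are pairwise disjoint.

\begin{proof}[Proof of Theorem \ref{main}]
Any two configurations differ by at most $n - 1$ transpositions of positions. A transposition of two positions at distance $d$ is a product of $2d - 1$ transpositions along edges of $X$, and $d < 3n/k$. By Lemma \ref{edge}, each of the resulting $O(n^2/k)$ transpositions along edges can be carried out by a bounded number of moves.
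\end{proof}

For Theorem \ref{interior}, we carry out each transposition inside a random set of constant size. The argument rests on the well-known fact that such a set inherits minimum degree conditions.

\begin{proof}[Proof of Theorem \ref{interior}]
We may assume that $x + \epsilon < 1$ and $y + \epsilon < 1$. Put $t = \lceil \epsilon^{-1} \ln(4/\epsilon) \rceil$ and $\kappa = 6t/\epsilon + 2$. Among the integers $N$ in the definition of a forcing pair, choose one such that
\[
\kappa \leq \epsilon N/4 \qquad \text{and} \qquad 2(N + \kappa)\exp(-\epsilon^2(N-1)/8) < 1.
\]
Let $n \geq N$, let $\sigma$ be a configuration, and let $p$ and $p'$ be distinct positions. We show that $\sigma^{pp'}$ can be reached from $\sigma$ in fewer than $N!$ moves. The theorem then follows with $C = N!$.

Let $X_1 = X$, and let $X_2$ be the copy of $Y$ on $V(X)$ in which two positions are adjacent if their tokens under $\sigma$ are friends. Put $x_1 = x$ and $x_2 = y$. For $i \in \{1,2\}$, choose $t$ vertices independently and uniformly at random. The expected number of vertices with no $X_i$-neighbor among them is at most $(1 - \epsilon)^t n \leq \epsilon n/4$. Fix a choice that meets this bound, and join one chosen vertex to the others by shortest paths in $X_i$. This gives a set $L_i$ of at most $3t/\epsilon$ vertices that induces a connected subgraph of $X_i$. For a vertex $v$, let $M_i(v)$ be the set of those $X_i$-neighbors of $v$ that have an $X_i$-neighbor in $L_i$. Then $|M_i(v)| \geq (x_i + 3\epsilon/4)n$.

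Let $L = L_1 \cup L_2 \cup \{p, p'\}$, so that $|L| \leq \kappa$, and let $R$ be a uniformly random set of $N$ vertices. Call $v$ \emph{bad} if $|M_i(v) \cap R| < (x_i + \epsilon/4)N$ for some $i$. Note that $(x_i + \epsilon/4)N \leq (x_i + \epsilon/2)(N - 1)$. By Hoeffding's inequality for sampling without replacement \cite{hoeffding}, a given vertex $v$ is bad with probability at most $2\exp(-\epsilon^2(N-1)/8)$, and the same bound holds conditionally on $v \in R$. The expected number of bad vertices in $R \cup L$ is therefore less than $1$, and we fix $R$ so that there are none.

Obtain a set $S$ of $N$ vertices with $L \subseteq S \subseteq R \cup L$ by discarding at most $\kappa$ vertices of $R$. For $i \in \{1,2\}$, every $v \in S$ satisfies $|M_i(v) \cap S| \geq x_i N > 0$. Thus $X_i[S]$ has minimum degree at least $x_i N$. It is also connected, because each of its vertices is joined to $L_i$ by a path of length at most $2$ inside $S$. By the choice of $N$, the graph $\FS(X[S], Y[\sigma(S)])$ is connected. It has $N!$ vertices and its moves are moves of $\FS(X,Y)$, so the result follows.
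\end{proof}

\end{document}
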